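\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Dissipation times of Anosov systems\\ in the vanishing noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add noise of magnitude $\e$ to an area-preserving Anosov map of the two-dimensional torus or to a three-dimensional contact Anosov flow. We prove that the dissipation time is asymptotic to $\max\{2/\lambda,1/\lmin\}\log\e^{-1}$, where $\lambda$ is the Lyapunov exponent of the volume and $\lmin$ is the least exponent of an invariant measure. For maps, we also prove that the total variation distance from the worst initial point has a cutoff at time $(1/\lambda+1/\lmin)\log\e^{-1}$.
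\end{abstract}

\section{Introduction}

The dissipation time $\tdis(\e)$ of a volume-preserving system perturbed by noise of magnitude~$\e$ is the time after which the $L^2$ norm of every mean zero density fluctuation has decreased by a factor of $e$. For a linear hyperbolic automorphism of $\T^2$ with Lyapunov exponent $\lambda$, Fannjiang and Wo{\l}owski~\cite{FW03} proved that
\begin{equation}\label{eq:linear}
\tdis(\e)=\frac{2}{\lambda}\log\frac1\e\,(1+o(1)),\qquad \e\downarrow0.
\end{equation}
Their argument is arithmetic and uses the fact that a linear map permutes the Fourier modes. Fannjiang, Nonnenmacher and Wo{\l}owski~\cite{FNW04} then showed that the dissipation time of a nonlinear Anosov map is still logarithmic. They called the limit of $\tdis(\e)/\log\e^{-1}$, when it exists, the \emph{dissipation rate constant}. The constants in their upper and lower bounds differ, so the existence and the value of this limit were left undetermined for nonlinear maps.

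The dissipation time has since become a basic quantity in the theory of enhanced dissipation, see~\cite{CKRZ08,FI19,CDE20}. It is known to be logarithmic for contact Anosov flows, by a theorem of Tao and Zworski~\cite{TZ23}, and for several classes of time-dependent velocity fields~\cite{BBPS21,ELM23,CIS24}. These results do not identify the constant. For piecewise affine Bernoulli maps, Iyer, Lu and Nolen~\cite{ILN24} obtained explicit bounds, which match when the expansion rate is the same everywhere, and asked whether a cutoff occurs when it is not. We know of no published determination of the constant for an Anosov system whose orbits expand at different rates.

The purpose of this paper is to compute the dissipation rate constant for all smooth area-preserving Anosov maps of $\T^2$ and all contact Anosov flows in dimension three. The second class contains the geodesic flows on closed surfaces of variable negative curvature. It turns out that~\eqref{eq:linear}, with $\lambda$ the exponent of the volume, holds if and only if no invariant measure has exponent less than $\lambda/2$. Beyond this threshold, the slowest orbits alone determine the dissipation time. A competition between local and global mechanisms is familiar in the physics literature on a different quantity, the long-time decay rate~\cite{HV05}.

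Our use of time windows and of equidistribution by expansion is loosely inspired by the work of Bakhtin and Pajor-Gyulai~\cite{BPG18} on long exit times from a repelling point on the line. They restrict the process to the paths that have not exited, show that expansion makes the restricted distribution asymptotically uniform, and apply this conditional equidistribution on each of finitely many windows of logarithmic length. We consider a system that is unstable everywhere. The role of $\lambda t$ is played by the expansion accumulated along the noisy path, and we restrict the process to the paths on which it exceeds $\log\e^{-1}$. The restricted distribution is then flat along unstable leaves (Lemma~\ref{lem:equid}). The new point is that in $L^2$ this can be used from both ends of the time interval at once.

\bigskip

We work in one of the following two settings. In both, $M$ is the phase space and $\mu$ is the normalized volume.

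\begin{itemize}
\item[(M)] $M=\T^2$, and $f$ is an area-preserving Anosov diffeomorphism of class $C^3$. The perturbed dynamics is
\[
X_{k+1}=f(X_k)+\e\xi_{k+1}.
\]
Here the $\xi_k$ are i.i.d.\ vectors in $\R^2$ with finite second moment and with a density $\varrho$ satisfying $\nabla\varrho\in L^1$.

\item[(F)] $M$ is a closed connected three-dimensional manifold with a smooth contact form $\alpha$, and $\mu$ is proportional to $\alpha\wedge d\alpha$. The Reeb field $V$ of $\alpha$ generates an Anosov flow $(\phi^t)$, and $f=\phi^1$. The perturbed dynamics is the diffusion $X$ with generator
\[
V+\frac{\e^2}{2}\Delta,
\]
where $\Delta$ is the Laplacian of a smooth metric with normalized volume $\mu$.
\end{itemize}

Let $T\theta(x)=\E_x\theta(X_1)$. The operator $T=T_\e$ is a contraction of $L^p_0$, the space of functions in $L^p(\mu)$ with mean zero, and
\[
\tdis(\e)=\min\left\{n:\ \|T^n\|_{L^2_0}<e^{-1}\right\}.
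\]
We denote by $\lambda$ the positive Lyapunov exponent of $(f,\mu)$, and by $\lmin\in(0,\lambda]$ the minimum of the positive exponent over all ergodic $f$-invariant probability measures. Throughout the paper,
\[
L=\log\e^{-1}.
\]

\begin{theorem}\label{thm:main}
In either setting, let
\[
R=\max\left\{\frac2\lambda,\ \frac1{\lmin}\right\}.
\]
Then, for all $p\in(1,\infty)$ and $\tau>0$,
\[
\lim_{\e\downarrow0}\big\|T^{\lfloor\tau L\rfloor}\big\|_{L^p_0}=
\begin{cases}1,&\tau<R,\\ 0,&\tau>R.\end{cases}
\]
In particular, $\tdis(\e)=R\log\e^{-1}\,(1+o(1))$ as $\e\downarrow0$.
\end{theorem}

For maps, the same tools give the mixing time from the worst initial point. Let
\[
d_\e(n)=\sup_{x\in M}\sup_{A\subset M}\left|\Pp_x(X_n\in A)-\mu(A)\right|.
\]

\begin{theorem}\label{thm:tv}
In the setting {\rm(M)},
\[
\lim_{\e\downarrow0}d_\e(\lfloor\tau L\rfloor)=
\begin{cases}1,&0<\tau<1/\lambda+1/\lmin,\\ 0,&\tau>1/\lambda+1/\lmin.\end{cases}
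\]
\end{theorem}

\begin{remark}
In~\cite{FNW04}, the map and the noise act in the opposite order. The two operators are conjugate by an isometry, so $R$ is the dissipation rate constant of that paper. In (F), the diffusivity is $\kappa=\e^2/2$, so the dissipation time is asymptotic to $\frac R2\log\kappa^{-1}$. The constant depends neither on $\varrho$ nor on the metric defining $\Delta$.
\end{remark}

\begin{remark}
Either term in the definition of $R$ can be the larger one, see Section~\ref{sec:examples}. The mixing time in Theorem~\ref{thm:tv} is strictly longer, to leading order, than the dissipation time unless $\lmin=\lambda$.
\end{remark}

The proof of Theorem~\ref{thm:main} goes as follows. Given the initial point, the path can expand at an atypical rate only until it has accumulated expansion $L$, because it is then spread along unstable leaves. The same is true backward in time, given the final point. Suppose that the initial and the final stretch overlap, and that the overlap carries expansion $s\in[0,L]$. The overlap takes time at most $s/\lmin$. The rest of the path must be typical, so it takes time $2(L-s)/\lambda$. The largest value of the sum is $RL$. At longer times there is no overlap, and the two endpoints decorrelate.

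The paper is organized in the following way. In Section~\ref{sec:main-proof}, we prove the lower bound in Theorem~\ref{thm:main} and derive the upper bound from two intermediate results. In Section~\ref{sec:equid}, we establish conditional equidistribution and the first of these results. In Section~\ref{sec:window}, we study the expansion over one time window. In Section~\ref{sec:extension}, we combine the windows to obtain the second intermediate result and Theorem~\ref{thm:tv}. Section~\ref{sec:examples} contains examples and describes what remains open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

We use two classical facts, valid in both settings. First, $f$ is mixing with respect to $\mu$, see~\cite{KH95,Liv04}. Second, the stable and unstable line bundles $E^s,E^u$ are of class $C^1$, see \cite[Section~19.1]{KH95} and~\cite{HK90}. In (F), they are the intersections of the $C^1$ weak bundles with $\ker\alpha=E^s\oplus E^u$.

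We may assume that these bundles are orientable. Indeed, for the upper bound one can lift the problem to a connected double cover, which changes neither $\lambda$ nor $\lmin$, and the lower bound does not use orientation.

There are nonvanishing $C^1$ vector fields $e_s\in E^s$, $e_u\in E^u$ and a $C^1$ function $\varphi>0$ such that
\begin{equation}\label{eq:frame}
Df\,e_s=\pm e^{-\varphi}\,e_s\circ f,\qquad Df^{-1}e_u=\pm e^{-\varphi}\,e_u\circ f^{-1}.
\end{equation}
To construct them, take any $e_s$ and define $\varphi$ by the first relation. Rescaling $e_s$ adds a coboundary to $\varphi$. In this way we can replace $\varphi$ by a long Birkhoff average, which is positive. We then normalize $e_u$ by $|\omega(e_u,e_s)|=e^{-\varphi}$, where $\omega$ is the area form in (M) and $d\alpha$ in (F). The invariance of $|\omega|$ gives the second relation. The positive exponent of an ergodic measure $\nu$ equals $\int\varphi\,d\nu$.

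Under $\Pp$, the chain $(X_k)$ is stationary with marginal $\mu$. Its time reversal has transition operator $T^*$ and is a perturbation of $f^{-1}$, with the same $\varphi$ and with the roles of $e_s$ and $e_u$ exchanged. The accumulated expansion is
\[
S_{a,b}=\sum_{a<k<b}\varphi(X_k).
\]
All time intervals below have length $O(L)$, and constants $C,c>0$ do not depend on $\e$. Test functions are real and bounded, which suffices for computing operator norms. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$ and $p'$ for the exponent conjugate to $p$.

Let us call $(x_k)$ a \emph{pseudo-orbit} if
\[
\dist(fx_k,x_{k+1})+\dist(x_k,f^{-1}x_{k+1})\le\e L\quad\text{for all }k.
\]
In both time directions, one step of the chain deviates from the deterministic step by $O(\e)$ in mean square (Lemma~\ref{lem:step}). So Chebyshev's inequality gives, uniformly in $x$ and $0\le j\le n$,
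\begin{equation}\label{eq:pseudo}
\Pp\big((X_k)_{k=0}^n\text{ is not a pseudo-orbit}\,\big|\,X_j=x\big)\le Cn/L^2\to0.
\end{equation}

Let $\varphi_m=\frac1m\sum_{i=0}^{m-1}\varphi\circ f^i$. On a pseudo-orbit, $\dist(f^iX_k,X_{k+i})\le C_m\e L$ for $i<m$. Hence, for small $\e$,
\begin{equation}\label{eq:blocks}
\Big|S_{a,b}-\sum_{a<k<b}\varphi_m(X_k)\Big|\le C_m.
\end{equation}
This has two consequences. Limits of empirical measures of long orbits are invariant, so $\liminf_m\min\varphi_m\ge\lmin$. Thus, for every $\delta>0$ and small $\e$,
\begin{equation}\label{eq:min-stretch}
S_{a,b}\ge\lmin(b-a)-\delta L\quad\text{on every pseudo-orbit.}
\end{equation}
Also, $\varphi_m\to\lambda$ in $L^1(\mu)$ by the ergodic theorem, so stationarity gives
\begin{equation}\label{eq:lln}
S_{0,k}=\lambda k+o(L)\quad\text{in $\Pp$-probability.}
\end{equation}

An event of small probability can still matter for an operator norm. The appropriate size of an event $A$ determined by $X_0,\dots,X_n$ is
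\[
N_p(A)=\sup\big\{\E[g(X_0)h(X_n);A]:\ g,h\ge0,\ \|g\|_p\le1,\ \|h\|_{p'}\le1\big\},\qquad p\in\{1,2\}.
\]
This set function is monotone and subadditive, and $N_2$ is invariant under time reversal. H\"older's inequality gives $N_p(A)\le\sup_x\Pp_x(A)^{1/p}$. In particular, the event in~\eqref{eq:pseudo} has vanishing~$N_p$.

Let $\chi:\R\to[0,1]$ be a $C^1$ function with $|\chi'|\le2$, equal to $0$ on $(-\infty,L]$ and to $1$ on $[L+1,\infty)$. Our first intermediate result says that the endpoints decorrelate on the paths that accumulate expansion $L$ on each side of a given time.

\begin{theorem}\label{thm:decor}
Let $p=2$, or let $p=1$ in the setting {\rm(M)}. Suppose that $1\le j<n=O(L)$ and $\liminf\,(n-j)/L>1/\lambda$. Then
\[
\lim_{\e\downarrow0}\E\big[g(X_0)\,\chi(S_{0,j})\,\chi(S_{j,n})\,h(X_n)\big]=0
\]
uniformly over $\|g\|_p\le1$ and $\|h\|_{p'}\le1$ with $\int h\,d\mu=0$.
\end{theorem}

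The second says that after time $RL$ all other paths can be discarded.

\begin{theorem}\label{thm:paths}
Let $\tau>R$, $n=\lfloor\tau L\rfloor$ and $j=\lfloor n/2\rfloor$. Then
\[
\lim_{\e\downarrow0}N_2\big(S_{0,j}\wedge S_{j,n}<L+1\big)=0.
\]
\end{theorem}

These theorems are proved in Sections~\ref{sec:equid} and~\ref{sec:extension}. For the lower bound we need to know that the deterministic dynamics dominates while the expansion is smaller than $L$.

\begin{proposition}\label{prop:gronwall}
Fix $0<\sigma<\sigma'\le1$. Let $(x_k)_{k=0}^j$ and $(y_k)_{k=0}^j$ be pseudo-orbits that are within distance $\rho\le\e^{\sigma'}$ of each other at time $0$ or at time $j$. If $\sum_k\varphi(x_k)\le\sigma L+O(1)$, then, for small $\e$,
\[
\max_k\dist(x_k,y_k)\le C(\rho+\e L^2)\e^{-\sigma},\qquad \sum_k\varphi(y_k)\le\sigma L+O(1).
\]
\end{proposition}

\begin{proof}
We may use the equivalent metric in which $e_s,e_u$, together with $V$ in (F), are orthonormal. By~\eqref{eq:frame}, in this metric $\|Df^{\pm1}(x)\|=\exp\varphi(f^{\pm1}x)$. By symmetry, assume that $d_k=\dist(x_k,y_k)$ satisfies $d_0\le\rho$. As long as $d_k\le1/L$, we have
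\[
d_{k+1}\le e^{\varphi(x_{k+1})+C/L}d_k+C\e L.
\]
Since $j=O(L)$, iteration gives $d_{k+1}\le C(\rho+\e L^2)\e^{-\sigma}$. This is $o(1/L)$, so the iteration continues up to time $j$. The second claim follows because $\varphi$ is Lipschitz.
\end{proof}

Suppose that $(X_k)_{k=a}^b$ is a pseudo-orbit with $S_{a,b}\le\sigma L+O(1)$, where $\sigma<1$. Comparing it with the true orbits through its endpoints, we obtain
\begin{equation}\label{eq:endpoints}
\dist(f^{b-a}X_a,X_b)+\dist(X_a,f^{a-b}X_b)\le CL^2\e^{1-\sigma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=\lfloor\tau L\rfloor$ and $j=\lfloor n/2\rfloor$.

Suppose that $\tau>R$. Then $(n-j)/L\to\tau/2>1/\lambda$. For $\|g\|_2,\|h\|_2\le1$ with $\int h\,d\mu=0$, we have
\[
|\langle g,T^nh\rangle|\le\big|\E[g(X_0)\chi(S_{0,j})\chi(S_{j,n})h(X_n)]\big|+N_2\big(S_{0,j}\wedge S_{j,n}<L+1\big).
\]
So Theorems~\ref{thm:decor} and~\ref{thm:paths} give $\|T^n\|_{L^2_0}\to0$. The operator $h\mapsto T^nh-\int h\,d\mu$ has norm at most~$2$ on $L^1$ and on $L^\infty$, and the Riesz--Thorin theorem gives the claim for all $p\in(1,\infty)$.

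Suppose now that $\tau<R$. We claim that there is a ball $B=B_\e$ with $\mu(B)\le1/2$ such that
\begin{equation}\label{eq:ball}
\Pp\big(f^jX_0\in B,\ f^{j-n}X_n\in B\,\big|\,X_j\in B\big)\to1.
\end{equation}
By~\eqref{eq:pseudo}, we may assume in proving this that $X$ is a pseudo-orbit.

If $\tau<2/\lambda$, we take a fixed small ball and $\sigma\in(\lambda\tau/2,1)$. By the ergodic theorem, with probability tending to $1$, the sums of $\varphi$ along the true orbit of $X_j$ over $j$ steps backward and over $n-j$ steps forward are both at most $\sigma L$. Proposition~\ref{prop:gronwall} with $\rho=0$ gives $S_{0,j},S_{j,n}\le\sigma L+O(1)$. By~\eqref{eq:endpoints}, the points $f^jX_0$ and $f^{j-n}X_n$ are within $o(1)$ of $X_j$, and \eqref{eq:ball} follows.

If $\tau<1/\lmin$, we take $\sigma\in(\lmin\tau/2,1/2)$. Let $z$ be a point that is generic, in both time directions, for an ergodic measure with exponent $\lmin$. Let $B$ be the ball of radius $\sqrt\e$ around~$z$. On $\{X_j\in B\}$, Proposition~\ref{prop:gronwall} with $\rho=\sqrt\e$, applied to the orbit of $z$, gives $S_{0,j},S_{j,n}\le\sigma L+O(1)$. The right-hand side of~\eqref{eq:endpoints} is now $o(\sqrt\e)$, and \eqref{eq:ball} follows again.

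Let $A=f^{n-j}B$ and $A'=f^{-j}B$. By~\eqref{eq:ball},
\[
\|T^n\ONE_A-\ONE_{A'}\|_1=2\big(\mu(B)-\Pp(X_0\in A',\,X_n\in A)\big)=o(\mu(B)).
\]
The function $T^n\ONE_A-\ONE_{A'}$ is bounded by $1$, so its $L^p$ norm is $o(\mu(B)^{1/p})$. On the other hand,
\[
\|\ONE_A-\mu(B)\|_p=\|\ONE_{A'}-\mu(B)\|_p\ge\tfrac12\mu(B)^{1/p}.
\]
Applying $T^n$ to $\ONE_A-\mu(B)$, we conclude that $\|T^n\|_{L^p_0}\to1$.
\end{proof}

\section{Conditional equidistribution}\label{sec:equid}

In this section we prove Theorem~\ref{thm:decor}. We write $\partial_s,\partial_u$ for the derivatives along $e_s,e_u$, and $\gamma^s_r,\gamma^u_r$ for the flows of these fields. These flows are $C^1$, and their Jacobians are bounded above and below for $|r|\le1$. We call $p$ \emph{admissible} if $p\in[1,\infty]$ in (M) and if $p=2$ in (F).

The first lemma contains all the estimates on the noise that we need.

\begin{lemma}\label{lem:step}
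We have $\sup_x\E_x\dist(X_1,fx)^2\le C\e^2$. Moreover, there is a monotone, positively homogeneous map $\cK$ on bounded nonnegative functions, with $\|\cK\theta\|_p\le C\|\theta\|_p$ for admissible $p$, such that
\begin{align}
|\nabla T\theta|&\le\e^{-1}\cK|\theta|&&\text{for bounded }\theta,\label{eq:smoothing}\\
|\partial_sT\theta|&\le e^{-\varphi}\,T|\partial_s\theta|+\e\,\cK|\nabla\theta|&&\text{for }\theta\in C^1.\label{eq:commutator}
\end{align}
The same statements hold with $T^*,f^{-1},\partial_u$ in place of $T,f,\partial_s$.
\end{lemma}

\begin{proof}
In (M), we have $T\theta=\E\,\theta\circ\Phi_\xi$, where $\Phi_\xi(x)=f(x)+\e\xi$. We set
\[
\cK\theta(x)=C\int_{\R^2}\theta(\Phi_\xi(x))\big(|\nabla\varrho(\xi)|+|\xi|\varrho(\xi)\big)d\xi.
\]
Each $\Phi_\xi$ preserves $\mu$, so $\cK$ is bounded on every $L^p$. The first claim is clear, and \eqref{eq:smoothing} follows by differentiating the convolution kernel. Since $e_s$ and $\varphi$ are Lipschitz, \eqref{eq:frame} gives
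\[
D\Phi_\xi(x)e_s(x)=\pm e^{-\varphi(x)}e_s(\Phi_\xi(x))+O(\e|\xi|),
\]
which implies~\eqref{eq:commutator}. For $T^*$, we use $\Phi_\xi(x)=f^{-1}(x-\e\xi)$ in the same way.

In (F), we set $\cK\theta=C(T\theta^2)^{1/2}$, so that $\|\cK\theta\|_2=C\|\theta\|_2$. To prove~\eqref{eq:smoothing}, we use the Bakry--\'Emery argument~\cite{BGL14}. By Bochner's formula, the generator $\mathcal L$ satisfies
\[
\mathcal L|\nabla\theta|^2-2\nabla\theta\cdot\nabla\mathcal L\theta\ge-C|\nabla\theta|^2
\]
uniformly in $\e\le1$. Hence $|\nabla T^t\theta|^2\le e^{Ct}T^t|\nabla\theta|^2$, where $T^t=e^{t\mathcal L}$, and
\[
T\theta^2-(T\theta)^2=\e^2\int_0^1T^t|\nabla T^{1-t}\theta|^2dt\ge c\,\e^2|\nabla T\theta|^2.
\]

Next, embed $M$ isometrically in a Euclidean space and let $V_k$ be the tangential projections of the coordinate vectors, so that $\Delta=\sum_kV_k^2$. Then $T\theta=\E\,\theta\circ\Phi$, where $\Phi$ is the time one map of the stochastic flow $dX=V(X)dt+\e\sum_kV_k(X)\circ dW^k$. It\^o's isometry and Gronwall's inequality, applied to this equation and to its linearization, give
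\[
\E|\Phi(x)-f(x)|^2+\E|D\Phi(x)e_s(x)-Df(x)e_s(x)|^2\le C\e^2.
\]
This proves the first claim. Together with~\eqref{eq:frame}, it also shows that
\[
D\Phi(x)e_s(x)=\pm e^{-\varphi(x)}e_s(\Phi(x))+Z,\qquad\E|Z|^2\le C\e^2,
\]
and \eqref{eq:commutator} follows by the Cauchy--Schwarz inequality. For $T^*$, we replace $V$ by $-V$.
\end{proof}

For $k\ge1$, let us define
\[
G_kg(x)=\E\big[g(X_0)\chi(S_{0,k})\,\big|\,X_k=x\big],\qquad H_kh(x)=\E_x\big[\chi(S_{0,k})h(X_k)\big].
\]
If $X_0$ has density $g$, then $G_kg$ is the density of $X_k$ restricted to the paths that have accumulated expansion $L$. The next lemma says that it varies only on the unit scale along unstable leaves, however concentrated $g$ is. This is our counterpart of~\cite[Lemma~3.2]{BPG18}. Measuring regularity separately in the two invariant directions is standard in hyperbolic dynamics, see~\cite{BKL02}.

\begin{lemma}\label{lem:equid}
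For every admissible $p$, uniformly in $k\ge1$ and small $\e$,
\[
\|G_kg\|_p+\|\partial_uG_kg\|_p\le C\|g\|_p,\qquad\|H_kh\|_p+\|\partial_sH_kh\|_p\le C\|h\|_p.
\]
\end{lemma}

\begin{proof}
By time reversal, it suffices to prove the second estimate. For $a\in\R$, let
\[
F_k(x,a)=\E_x[\chi(a+S_{0,k})h(X_k)],\qquad\Theta_k=T^k|h|.
\]
Then $H_kh=F_k(\cdot,0)$, $|F_k|\le\Theta_k$ and $|\partial_aF_k|\le2\Theta_k$. The Markov property gives
\[
F_1(x,a)=\chi(a)Th(x),\qquad F_{k+1}(\cdot,a)=T\theta_{k,a},\quad\text{where }\theta_{k,a}(y)=F_k(y,a+\varphi(y)).
\]
All these functions are $C^1$. By~\eqref{eq:smoothing}, $|\nabla_xF_k|\le\e^{-1}\cK\Theta_{k-1}$ for all $a$. Hence
\[
|\nabla\theta_{k,a}|\le\e^{-1}\cK\Theta_{k-1}+C\Theta_k.
\]
Now \eqref{eq:commutator} gives
\begin{equation}\label{eq:recursion}
|\partial_sF_{k+1}(x,a)|\le e^{-\varphi(x)}\,\E_x\big|(\partial_sF_k)(X_1,a+\varphi(X_1))\big|+\Gamma_k(x).
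\end{equation}
Here $\Gamma_k=C\Theta_{k+1}+\cK(\cK\Theta_{k-1}+C\Theta_k)$ does not depend on $a$, and $\|\Gamma_k\|_p\le C\|h\|_p$. Iterating~\eqref{eq:recursion}, we obtain, with $c=\min\varphi>0$,
\[
|\partial_sF_k(x,0)|\le\E_x\Big[e^{-\sum_{i=0}^{k-2}\varphi(X_i)}\,\chi(S_{0,k})\,|\partial_sTh|(X_{k-1})\Big]+\sum_{i=0}^{k-2}e^{-ci}\,T^i\Gamma_{k-1-i}(x).
\]
The last sum has $L^p$ norm at most $C\|h\|_p$. Where $\chi(S_{0,k})\ne0$, the exponential factor in the expectation is at most $Ce^{-L}=C\e$. By~\eqref{eq:smoothing}, the expectation is therefore at most $CT^{k-1}\cK|h|(x)$, which also has $L^p$ norm at most $C\|h\|_p$.
\end{proof}

Neither $G_kg$ nor $H_kh$ is regular in all directions. However, they cannot oscillate together. This is an instance of compensated compactness~\cite{Mur78}. In (F), it rests on the non-integrability of $\ker\alpha$, the same property that drives mixing in~\cite{Liv04}.

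\begin{lemma}\label{lem:compact}
Let $g_i,h_i\in C^1$, and suppose that $\|g_i\|_p+\|\partial_ug_i\|_p$ and $\|h_i\|_{p'}+\|\partial_sh_i\|_{p'}$ are bounded. Then $\langle g_i,h_i\rangle\to0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $p=2$, and one of the two sequences tends to $0$ weakly in $L^2$;
\item[\rm(b)] $p=1$, the setting is {\rm(M)}, and $h_i\to0$ weakly in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $r>0$, let $A_u\theta=r^{-1}\int_0^r\theta\circ\gamma^u_t\,dt$, define $A_s$ similarly, and let $Q=A_u^*A_s$. We have $\|A_ug_i-g_i\|_p+\|A_sh_i-h_i\|_{p'}\le Cr$, so
\[
\langle g_i,h_i\rangle=\langle g_i,Qh_i\rangle+O(r)
\]
uniformly in $i$. It suffices to show that $\langle g_i,Qh_i\rangle\to0$ for each small $r$. Denoting the Jacobian of $\gamma^u_{-t}$ by $w_t$, we have
\[
Q\theta(x)=r^{-2}\int_0^r\!\!\int_0^rw_t(x)\,\theta(\gamma^s_b\gamma^u_{-t}x)\,dt\,db.
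\]

In (M), the map $(t,b)\mapsto\gamma^s_b\gamma^u_{-t}x$ is a $C^1$ embedding of $[0,r]^2$ that depends continuously on $x$ in the $C^1$ topology. So $Q$ has a bounded kernel $q(x,y)$, and $x\mapsto q(x,\cdot)$ is continuous with values in $L^2$. Hence $Q$ maps weakly null sequences to uniformly null ones. This proves (b). It also shows that $Q$ is compact on $L^2$, which proves (a).

In (F), it suffices to show that $QQ^*$, and hence $Q$, is compact on $L^2$. We have
\[
QQ^*\theta(x)=r^{-4}\int_{[0,r]^4}w\;\theta(\gamma^u_{t'}\gamma^s_{b-b'}\gamma^u_{-t}x)\,dt\,db\,db'\,dt',
\]
where $w$ is a bounded function of all the variables. Since $\alpha(e_s)=\alpha(e_u)=0$, Cartan's formula gives, uniformly on $M$,
\[
\alpha(D\gamma^s_b\,e_u)=\int_0^bd\alpha(e_s,D\gamma^s_v\,e_u)\,dv=b\,d\alpha(e_s,e_u)+o(b),\qquad b\to0.
\]
The contact condition says that $d\alpha(e_s,e_u)\ne0$. So, for small $r$ and $0<|b|\le r$, the vectors $D\gamma^s_b\,e_u$, $e_s$, $e_u$ are linearly independent. This means that the $C^1$ map
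\[
(t,b,t')\mapsto\gamma^u_{t'}\gamma^s_{b-b'}\gamma^u_{-t}x
\]
is a local diffeomorphism wherever $b\ne b'$.

Fix $\eta>0$. On the compact set $|b-b'|\ge\eta$, the Jacobian of this map is bounded below and its multiplicity is bounded, uniformly in $x$ and $b'$. The corresponding part of $QQ^*$ has a bounded kernel, so it is compact. The remaining part has norm at most $C\eta/r$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decor}]
We argue along an arbitrary sequence $\e\downarrow0$, with $g$ and $h$ depending on $\e$. Let $k=n-j$. By the Markov property, the expectation in the theorem equals $\langle G_jg,H_kh\rangle$. In view of Lemmas~\ref{lem:equid} and~\ref{lem:compact}, it suffices to show that $H_kh\to0$ weakly in $L^2$. Note that $\|h\|_2\le1$ in both cases.

Let $m=\lfloor\sqrt L\rfloor$. For $l\in\{k,k-m\}$, our assumption on $k$ and \eqref{eq:lln} give
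\begin{equation}\label{eq:remove-cutoff}
\|H_lh-T^lh\|_1\le\Pp(S_{0,l}<L+1)^{1/2}\to0.
\end{equation}
In particular, $\int H_kh\,d\mu\to0$.

Now let $\psi$ be a fixed smooth function with mean zero. The first claim of Lemma~\ref{lem:step} gives $\|(T^*)^m\psi-\psi\circ f^{-m}\|_\infty\le C^m\e\to0$. Using~\eqref{eq:remove-cutoff} twice, we obtain
\[
\langle\psi,H_kh\rangle=\langle(T^*)^m\psi,T^{k-m}h\rangle+o(1)=\langle\psi\circ f^{-m},H_{k-m}h\rangle+o(1).
\]
By~\eqref{eq:frame}, $|\partial_u(\psi\circ f^{-m})|\le\|\partial_u\psi\|_\infty$. By mixing, $\psi\circ f^{-m}\to0$ weakly. So Lemma~\ref{lem:equid} and Lemma~\ref{lem:compact}(a) show that the last inner product tends to $0$.
\end{proof}

\section{Expansion over a single time window}\label{sec:window}

We now show that once the path has accumulated expansion $L$, it expands at the typical rate. The first step is a version of Hopf's argument.

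\begin{lemma}\label{lem:hopf}
Let $p\in\{1,2\}$ and $\psi_m=|\varphi_m-\lambda|$. There are numbers $\eta_m\to0$ such that
\[
\|\psi_m\theta\|_p\le\eta_m\big(\|\theta\|_p+\|\partial_u\theta\|_p\big),\qquad\theta\in C^1.
\]
\end{lemma}

\begin{proof}
Fix a small $r>0$. Consider the map $(t,b)\mapsto\gamma^s_b\gamma^u_tx$ in (M) and the map $(t,b,v)\mapsto\phi^v\gamma^s_b\gamma^u_tx$ in (F), with all parameters in $[0,r]$. It is an embedding whose Jacobian is bounded below uniformly in $x$.

When $b$ varies, $m\varphi_m$ changes by a bounded amount, because stable leaves contract exponentially. The same is true when $v$ varies, because $m\varphi_m=-\log\|Df^m|_{E^s}\|+O(1)$ and $\phi^v$ commutes with $f^m$. Integrating over these parameters, we get
\[
\zeta_m:=\sup_x\int_0^r\psi_m(\gamma^u_tx)^p\,dt\le C\int\psi_m^p\,d\mu+\frac Cm,
\]
and the right-hand side tends to $0$ by the ergodic theorem. The bounds on the Jacobian of $\gamma^u_t$ and the one-dimensional Sobolev inequality now give
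\begin{align*}
\|\psi_m\theta\|_p^p&\le C\int\!\!\int_0^r|\psi_m\theta|^p(\gamma^u_tx)\,dt\,\mu(dx)\\
&\le C\zeta_m\int\sup_{0\le t\le r}|\theta(\gamma^u_tx)|^p\,\mu(dx)\le C\zeta_m\big(\|\theta\|_p^p+\|\partial_u\theta\|_p^p\big).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:window}
Let $p\in\{1,2\}$ be admissible, $\delta>0$ and $0\le a\le b\le n=O(L)$. Then
\begin{align}
\lim_{\e\downarrow0}N_p\big(S_{0,a}\ge L+1;\ |S_{a,b}-\lambda(b-a)|>\delta L\big)&=0,\label{eq:window-forward}\\
\lim_{\e\downarrow0}N_2\big(S_{b,n}\ge L+1;\ |S_{a,b}-\lambda(b-a)|>\delta L\big)&=0.\label{eq:window-backward}
\end{align}
\end{theorem}

\begin{proof}
Let $A$ be the part of the event in~\eqref{eq:window-forward} on which $X$ is a pseudo-orbit. By~\eqref{eq:pseudo}, it suffices to estimate $N_p(A)$.

Fix $m$. For small $\e$, \eqref{eq:blocks} shows that $\sum_{a<k<b}\psi_m(X_k)\ge\delta L/2$ on $A$. Since $\varphi>0$, we also have $\chi(S_{0,k})=1$ on $A$ for all $k>a$. Therefore, for $g,h\ge0$ with $\|g\|_p,\|h\|_{p'}\le1$,
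\begin{align*}
\E[g(X_0)h(X_n);A]&\le\frac2{\delta L}\sum_{a<k<b}\E\big[g(X_0)\chi(S_{0,k})\psi_m(X_k)h(X_n)\big]\\
&=\frac2{\delta L}\sum_{a<k<b}\langle\psi_mG_kg,T^{n-k}h\rangle\le\frac{Cn}{\delta L}\,\eta_m.
\end{align*}
The last step uses Lemmas~\ref{lem:equid} and~\ref{lem:hopf}. Letting $\e\downarrow0$ and then $m\to\infty$, we obtain~\eqref{eq:window-forward}. The same argument for the reversed chain gives~\eqref{eq:window-backward}, since $N_2$ is invariant under time reversal.
\end{proof}

\section{Extension to the whole time interval}\label{sec:extension}

We split $[0,n]$ into windows whose number does not depend on $\e$, so that Theorem~\ref{thm:window} can be applied to all of them at once.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
(1+3\delta)R<\tau,
\end{equation}
and an even integer $K>2\tau\max\varphi/\delta$. We call the times $\lfloor in/K\rfloor$, $i=0,\dots,K$, \emph{nodes}. Note that $j$ is a node. By \eqref{eq:pseudo}, \eqref{eq:min-stretch} and Theorem~\ref{thm:window}, outside an event with vanishing $N_2$ the following holds for all nodes $a\le b$:
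\begin{itemize}
\item[(i)] $S_{a,b}\ge\lmin(b-a)-\delta L$;
\item[(ii)] if $S_{0,a}\ge L+1$ or $S_{b,n}\ge L+1$, then $S_{a,b}\ge\lambda(b-a)-\delta L$.
\end{itemize}
It remains to show that, for small $\e$, (i) and (ii) imply $S_{0,j}\wedge S_{j,n}\ge L+1$.

By (i) and~\eqref{eq:delta}, $S_{0,n}\ge L+1$. Let $t_1$ be the first node with $S_{0,t_1}\ge L+1$, and let $t_2$ be the last node with $S_{t_2,n}\ge L+1$. By the choice of $K$,
\[
S_{0,t_1}\le(1+\delta)L,\qquad S_{t_2,n}\le(1+\delta)L.
\]

Suppose that $t_2\le t_1$. Set $s=S_{t_2,t_1}$ and $L'=(1+2\delta)L$, so that $0\le s\le L'$. We have $S_{0,t_2}\le S_{0,t_1}-s$ and $S_{t_1,n}\le S_{t_2,n}-s$. Applying (ii) to $[0,t_2]$ and $[t_1,n]$, and (i) to $[t_2,t_1]$, we obtain
\[
\lambda t_2\le L'-s,\qquad\lambda(n-t_1)\le L'-s,\qquad\lmin(t_1-t_2)\le s+\delta L.
\]
Adding the lengths of the three intervals gives
\[
n\le\frac{2(L'-s)}{\lambda}+\frac{s+\delta L}{\lmin}\le R(L'+\delta L)=(1+3\delta)RL,
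\]
which contradicts~\eqref{eq:delta}.

Thus $t_1<t_2$, and so $j\ge t_1$ or $j\le t_2$. If $j\ge t_1$, then $S_{0,j}\ge L+1$. By (ii) and~\eqref{eq:delta}, we then also have
\[
S_{j,n}\ge\lambda(n-j)-\delta L\ge L+1.
\]
The case $j\le t_2$ is symmetric.
\end{proof}

For the total variation distance, only the forward estimate~\eqref{eq:window-forward} is available. This accounts for the longer time in Theorem~\ref{thm:tv}.

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $n=\lfloor\tau L\rfloor$. Suppose first that $\tau>1/\lambda+1/\lmin$. Choose $\tau_1>1/\lmin$ with $\tau-\tau_1>1/\lambda$, and let $j=\lfloor\tau_1L\rfloor$. By~\eqref{eq:min-stretch}, $S_{0,j}\ge L+1$ on every pseudo-orbit. So \eqref{eq:pseudo} and \eqref{eq:window-forward} give
\[
N_1\big(S_{0,j}\wedge S_{j,n}<L+1\big)\to0.
\]
Together with Theorem~\ref{thm:decor} for $p=1$, this shows that $\|T^nh\|_\infty\to0$ uniformly over mean zero $h$ with $\|h\|_\infty\le1$. Since $T^nh$ is continuous, taking $h=\ONE_A-\mu(A)$ gives $d_\e(n)\to0$.

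Suppose now that $\tau<1/\lambda+1/\lmin$. Since $d_\e$ is nonincreasing, we may assume that $\tau>1/\lmin$. For small $\delta>0$, let $j_\pm=\lfloor(1\pm\delta)L/\lmin\rfloor$, so that $j_+<n$. Let $z$ be generic for an ergodic measure with exponent $\lmin$, and let $X_0$ be uniform on the ball of radius $\e$ around $z$. The following statements hold with probability tending to $1$.

First, $X$ is a pseudo-orbit. Proposition~\ref{prop:gronwall} with $\sigma=1-\delta/2$ and $\rho=\e$ then gives
\[
\dist(X_{j_-},f^{j_-}z)\le CL^2\e^{\delta/2}.
\]
Next, $S_{0,j_+}\ge L+1$ by~\eqref{eq:min-stretch}. So $S_{j_+,n}\le\lambda(n-j_+)+\delta L$ by~\eqref{eq:window-forward} with $p=1$. Since $\varphi$ is bounded, it follows that
\[
S_{j_-,n}\le\big(\lambda(\tau-1/\lmin)+C\delta\big)L,
\]
with $C$ independent of $\delta$. For small $\delta$ the coefficient of $L$ is less than $1$, so \eqref{eq:endpoints} applies to $[j_-,n]$.

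Hence $f^{j_--n}X_n$ lies in a deterministic ball around $f^{j_-}z$ whose radius tends to $0$. Thus the law of $X_n$ concentrates on a set of vanishing area, and $d_\e(n)\to1$.
\end{proof}

\section{Examples and higher dimensions}\label{sec:examples}

Both regimes of Theorem~\ref{thm:main} occur in the following family, which goes back to Lewowicz~\cite{Lew80}:
\[
f_a(x,y)=\Big(2x+y-\frac a{2\pi}\sin2\pi x,\ \ x+y-\frac a{2\pi}\sin2\pi x\Big),\qquad0\le a<1.
\]
With $\beta=1-a\cos2\pi x>0$, the matrix $Df_a$ has rows $(1+\beta,1)$ and $(\beta,1)$. Its entries are positive and its determinant is $1$, so $f_a$ is an area-preserving Anosov map. For small $a$, all exponents are close to that of the linear map $f_0$, so $R=2/\lambda$.

For larger $a$, we use the estimate of Wojtkowski~\cite{Woj85}. The matrix $Df_a$ multiplies the product of the coordinates of a positive vector by at least $(\sqrt{1+\beta}+\sqrt\beta)^2$. Since $\beta\ge1$ on half of the torus, $\lambda\ge\frac12\log(1+\sqrt2)>0.44$. The fixed point at the origin gives $2\cosh\lmin\le3-a$. For $a\ge0.96$ this implies $\lmin<0.2<\lambda/2$, so $R=1/\lmin$. In particular, $R\to\infty$ as $a\uparrow1$, although the Kolmogorov--Sinai entropy $\lambda$ stays bounded away from zero.

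Next, consider the geodesic flow on a closed orientable surface with genus $\mathsf g$, area $\mathsf A$ and curvature $\mathsf K<0$. Here $\lambda=\int u\,d\mu$, where $u$ is the positive solution of the Riccati equation $Vu+u^2+\mathsf K=0$. The Cauchy--Schwarz inequality and the Gauss--Bonnet formula give the classical bound $\lambda^2\le\int u^2d\mu=4\pi(\mathsf g-1)/\mathsf A$, with equality only for constant curvature, see~\cite{Kat82}. By Theorem~\ref{thm:main},
\[
\lim_{\e\downarrow0}\frac{\tdis(\e)}{\log\e^{-1}}\ge\sqrt{\frac{\mathsf A}{\pi(\mathsf g-1)}},
\]
with equality if and only if the curvature is constant. So, for given area and genus, the metrics of constant curvature dissipate fastest.

We end with a nonrigorous comment on higher dimensions, where we do not determine the constant. There, flatness appears first along the most expanded and the most contracted directions. These are in general not $C^1$, and the analogue of Lemma~\ref{lem:compact} for them can fail. It does fail for linear automorphisms, whose dissipation rate constant depends on arithmetic properties~\cite{FW03}. We expect that for typical nonlinear systems non-integrability restores it, and that the constant is then governed by the extreme Lyapunov exponents.

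\begin{thebibliography}{CKRZ08}

\bibitem[BBPS21]{BBPS21}
J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith.
Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes.
{\em Probab. Theory Related Fields}, 179:777--834, 2021.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
{\em Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BKL02]{BKL02}
M.~Blank, G.~Keller, and C.~Liverani.
Ruelle--Perron--Frobenius spectrum for Anosov maps.
{\em Nonlinearity}, 15:1905--1973, 2002.

\bibitem[BPG18]{BPG18}
Y.~Bakhtin and Z.~Pajor-Gyulai.
Tails of exit times from unstable equilibria on the line.
arXiv:1810.05341, 2018.

\bibitem[CDE20]{CDE20}
M.~Coti Zelati, M.~G. Delgadino, and T.~M. Elgindi.
On the relation between enhanced dissipation timescales and mixing rates.
{\em Comm. Pure Appl. Math.}, 73:1205--1244, 2020.

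\bibitem[CIS24]{CIS24}
W.~Cooperman, G.~Iyer, and S.~Son.
A Harris theorem for enhanced dissipation, and an example of Pierrehumbert.
arXiv:2403.19858, 2024.

\bibitem[CKRZ08]{CKRZ08}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s}.
Diffusion and mixing in fluid flow.
{\em Ann. of Math.}, 168:643--674, 2008.

\bibitem[ELM23]{ELM23}
T.~M. Elgindi, K.~Liss, and J.~C. Mattingly.
Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\T^2$.
arXiv:2304.05374, 2023.

\bibitem[FI19]{FI19}
Y.~Feng and G.~Iyer.
Dissipation enhancement by mixing.
{\em Nonlinearity}, 32:1810--1851, 2019.

\bibitem[FNW04]{FNW04}
A.~Fannjiang, S.~Nonnenmacher, and L.~Wo{\l}owski.
Dissipation time and decay of correlations.
{\em Nonlinearity}, 17:1481--1508, 2004.

\bibitem[FW03]{FW03}
A.~Fannjiang and L.~Wo{\l}owski.
Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus.
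{\em J. Stat. Phys.}, 113:335--378, 2003.

\bibitem[HK90]{HK90}
S.~Hurder and A.~Katok.
Differentiability, rigidity and Godbillon--Vey classes for Anosov flows.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 72:5--61, 1990.

\bibitem[HV05]{HV05}
P.~H. Haynes and J.~Vanneste.
What controls the decay of passive scalars in smooth flows?
{\em Phys. Fluids}, 17:097103, 2005.

\bibitem[ILN24]{ILN24}
G.~Iyer, E.~Lu, and J.~Nolen.
Using Bernoulli maps to accelerate mixing of a random walk on the torus.
{\em Quart. Appl. Math.}, 82:359--390, 2024.

\bibitem[Kat82]{Kat82}
A.~Katok.
Entropy and closed geodesics.
{\em Ergodic Theory Dynam. Systems}, 2:339--365, 1982.

\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt.
{\em Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem[Lew80]{Lew80}
J.~Lewowicz.
Lyapunov functions and topological stability.
{\em J. Differential Equations}, 38:192--209, 1980.

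\bibitem[Liv04]{Liv04}
C.~Liverani.
On contact Anosov flows.
{\em Ann. of Math.}, 159:1275--1312, 2004.

\bibitem[Mur78]{Mur78}
F.~Murat.
Compacit\'e par compensation.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 5:489--507, 1978.

\bibitem[TZ23]{TZ23}
Z.~Tao and M.~Zworski.
Optimal enhanced dissipation for contact Anosov flows.
arXiv:2311.01000, 2023.

\bibitem[Woj85]{Woj85}
M.~Wojtkowski.
Invariant families of cones and Lyapunov exponents.
{\em Ergodic Theory Dynam. Systems}, 5:145--161, 1985.

\end{thebibliography}

\end{document}
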